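\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{cor}[lemma]{Corollary}
\newtheorem{question}[lemma]{Question}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{example}[lemma]{Example}

\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\coker}{\operatorname{coker}}
\newcommand{\PP}{\mathbb P}
\newcommand{\HH}{\mathbb H}
\newcommand{\OO}{\mathcal O}

\title{A Short Proof of the Filtration Theorem for Free Resolutions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Eisenbud, Erman and Schreyer showed that if the first pure diagram in the Boij--S\"oderberg decomposition of a finite length module is well separated from the others, then it is the Betti diagram of a submodule. Their argument applies the Boij--S\"oderberg theorem for modules of arbitrary dimension to an auxiliary module. We replace that theorem, and the monotonicity principle used with it, by the sign of one Euler characteristic. The resulting proof is short and uses only textbook facts. A final section, not needed for that proof, weakens the separation hypothesis.
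\end{abstract}

\maketitle

\section{Introduction}

\noindent Fix a field $k$ and put $S=k[x_1,\dots,x_n]$, with $n\ge2$. Consider a graded $S$-module $M$ of finite length, with minimal free resolution
\[
F:\quad 0\to F_n\xrightarrow{\ \phi\ }\cdots\xrightarrow{\ \phi\ }F_1\xrightarrow{\ \phi\ }F_0,
\qquad F_i=\bigoplus_j S(-j)^{\beta_{i,j}(M)}.
\]
A \emph{degree sequence} is a sequence of integers $d=(d_0<\dots<d_n)$. Its \emph{pure diagram} $\pi_d$ has the entries $\beta_{i,d_i}(\pi_d)=\prod_{l\ne i}|d_i-d_l|^{-1}$ and is zero elsewhere. The \emph{Boij--S\"oderberg decomposition} of $M$, whose existence was proved in \cite{ES}, is the expression
\[
\beta(M)=c_0\pi_{d^0}+\dots+c_s\pi_{d^s}
\]
in which the coefficients are positive rational numbers and $d^0<\dots<d^s$ in the termwise order. A submodule $M'\subset M$ is \emph{cleanly embedded} if all the maps $\Tor_i(M',k)\to\Tor_i(M,k)$ are injective. Eisenbud, Erman and Schreyer \cite{EES} raised the following problem; see also \cite[\S2]{ErS}.

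\begin{question}
For which decompositions must $c_0\pi_{d^0}$ be the Betti diagram of a cleanly embedded submodule?
\end{question}

Our purpose is to give a simpler proof of their answer. We follow the corrected version of \cite{EES}, where $d^0\ll d^1$ means that
\begin{equation}\label{eq:ll}\tag{$*$}
d^0<d^1,\qquad d^0_2\le d^1_1,\qquad\text{and}\qquad d^0_i\le d^1_2+i-1\ \text{ for } i>2.
\end{equation}

\begin{theorem}[{\cite[Theorem 1.3]{EES}}]\label{thm:main}
Let $M$ be as above, and assume that $d^0\ll d^1$.
\begin{enumerate}
\item $M$ has a cleanly embedded submodule $M'$ with $\beta(M')=c_0\pi_{d^0}$. Hence the entries of $c_0\pi_{d^0}$ are integers.
\item If moreover $d^0_n-n<d^1_1$, then $M'$ is a direct summand of $M$.
\end{enumerate}
\end{theorem}

\begin{cor}[{\cite[Corollary 1.4]{EES}}]\label{cor:main}
If $d^0\ll\dots\ll d^s$, then there are cleanly embedded submodules $0=M^0\subset\dots\subset M^{s+1}=M$ with $\beta(M^{i+1}/M^i)=c_i\pi_{d^i}$.
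\end{cor}

\begin{example}\label{ex:intro}
The diagram
\[
\begin{pmatrix}10&15&10&-\\-&15&15&-\\-&10&15&10\end{pmatrix}
\]
of \cite[Example 1.7]{EES} has $d^0=(0,1,2,5)$ and $d^1=(0,2,3,5)$. So any module over $k[x_1,x_2,x_3]$ with this diagram has a submodule resolved by $S(-5)\to S(-2)^{10}\to S(-1)^{15}\to S^6$.
\end{example}

\smallskip\noindent{\bf Rigidity and the proof of Theorem~\ref{thm:main}.}
As in \cite{EES}, we pass to the module $N$ obtained by keeping only the relations of $M$ of lowest degree. The whole difficulty is to compute the Betti numbers of $N$. The next result does this.

\begin{theorem}[Rigidity]\label{thm:rigid}
Let $d$ be a degree sequence, let $c>0$, and put $b_i=\beta_{i,d_i}(c\pi_d)$. Let $G$ be the minimal free resolution of a finitely generated graded module $N$. Suppose that each $G_i$ is generated in degrees $\ge d_i$, that $G_1=S(-d_1)^{b_1}$, and that $\beta_{2,d_2}(N)=b_2$. Then $G_i=S(-d_i)^{b_i}$ for $1\le i\le n$.
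\end{theorem}

The corresponding step of the original proof is \cite[Corollary 4.2]{EES}. There $\beta(N)$ is decomposed into pure diagrams, and unwanted summands are excluded by a monotonicity principle. Since $N$ need not be Cohen--Macaulay, this requires the main theorem of \cite{BS}, and with it the description of the facets of the cone of Betti diagrams and the positivity of their equations. We use none of these results. We look at the first Betti number that differs from the predicted one, and choose a line bundle on $(\PP^1)^{n-1}$ for which this error gives a vector space of negative dimension. After that, deleting rows from the presentation matrix of $N$ produces $M'$, and the same projection gives the splitting in part (2). Thus the North fork complex and the inductive splitting lemma of \cite{EES} are not needed either.

Several ingredients are borrowed, although all are proved here. The module $N$, the degree estimate in Lemma~\ref{lem:N}, and the uses of $\Ext^1(-,S)$ and of the socle in \S\ref{sec:proof} come from \cite{EES}. Line bundles on products of projective spaces are how Eisenbud and Schreyer construct supernatural bundles \cite[\S6]{ES}. Deriving inequalities from a truncated resolution paired with such a bundle is also their idea \cite[\S\S3--4]{ES}, developed further in \cite{EE}. Anghel and Chindea \cite{AC} have recently used that method to study subsheaves of vector bundles. What we add is that a line bundle fitted to the first error determines the resolution of $N$ directly.

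Section~\ref{sec:background} sets up the line bundles. Section~\ref{sec:N} checks that $N$ satisfies the hypotheses of Theorem~\ref{thm:rigid}, which is proved in \S\ref{sec:rigid}. The proof of Theorem~\ref{thm:main} ends in \S\ref{sec:proof}. In \S\ref{sec:beyond} we show, by a separate and longer argument, that part (1) holds as soon as $d^0_{i+1}\le d^1_i$ for some $i$.

\section{Notation and Background}\label{sec:background}

Modules are finitely generated and graded, and maps have degree $0$. If $b_i=\beta_{i,d_i}(c\pi_d)$, then
\begin{equation}\label{eq:HK}
\sum_{i=0}^n(-1)^ib_if(d_i)=0\qquad\text{for every polynomial $f$ of degree $<n$.}
\end{equation}
Indeed, the left side is $\pm c$ times the coefficient of $x^n$ in the Lagrange interpolation formula for $f$ at $d_0,\dots,d_n$. These are the Herzog--K\"uhl equations \cite{HK}.

View $\PP^{n-1}=\operatorname{Proj}S$ as the space of binary forms of degree $n-1$. Multiplication of linear forms defines a map
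\[
\mu\colon Y=(\PP^1)^{n-1}\to\PP^{n-1},\qquad \mu^*\OO(1)=\OO(1,\dots,1).
\]
This is a finite map of smooth varieties of the same dimension, so it is flat. Given a family $z=(z_l)$ of $n-1$ integers, not necessarily distinct, let $L_z$ be the line bundle on $Y$ of multidegree $(z_l-1)$, and put $f_z(x)=\prod_l(z_l-x)$. For a bounded complex $C$ of free $S$-modules, with $C_i$ placed in cohomological degree $-i$, we write
\[
\HH^t_z(C)=\HH^t(Y,\mu^*\widetilde C\otimes L_z),\qquad \chi_z(C)=\sum_t(-1)^t\dim\HH^t_z(C)
\]
for the hypercohomology and its Euler characteristic. If $j$ is not one of the $z_l$, we say that a summand $S(-j)$ of $C_i$ \emph{contributes in degree}
\[
\#\{l: z_l<j\}-i.
\]
If $j$ is one of the $z_l$, the summand does not contribute.

\begin{lemma}\label{lem:kunneth}
If no summand contributes in degree $t$, then $\HH^t_z(C)=0$. Moreover $\chi_z(C)=\sum_{i,j}(-1)^i\beta_{i,j}(C)f_z(j)$.
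\end{lemma}

\begin{proof}
The cohomology of $\OO_{\PP^1}(z_l-1-j)$ has dimension $|z_l-j|$. It lies in degree $0$ if $z_l>j$ and in degree $1$ if $z_l<j$. The K\"unneth formula now proves the lemma for a complex with one term. The general case follows by induction on the number of terms, using the long exact sequence.
\end{proof}

\section{The relations of lowest degree}\label{sec:N}

Let $M$ be as in Theorem~\ref{thm:main}, and write $d=d^0$ and $b_i=\beta_{i,d_i}(c_0\pi_d)$. The decomposition of $\beta(M)$ shows that $F_i$ is generated in degrees $\ge d_i$. Since $d_1<d_2\le d^1_1<d^1_2$, it also shows that
\[
F_1=A\oplus A',\qquad F_2=B\oplus B',\qquad A=S(-d_1)^{b_1},\qquad B=S(-d_2)^{b_2},
\]
with $A'$ generated in degrees $\ge d^1_1$ and $B'$ in degrees $\ge d^1_2$. Minimality of $F$ and $d_2\le d^1_1$ give $\phi(B)\subset A$.

\begin{lemma}\label{lem:N}
The module $N=F_0/\phi(A)$ satisfies the hypotheses of Theorem~\ref{thm:rigid}.
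\end{lemma}

\begin{proof}
The map $A\to F_0$ is a minimal presentation of $N$. Its kernel $A\cap\phi(F_2)$ vanishes in degrees $<d_2$ and agrees with $\phi(B)$ in degree $d_2$, where it has dimension $b_2$. This gives the conditions on $G_0,G_1,G_2$.

The kernel of $N\to M$ is $K=\coker(B'\to F_1/A)$, whose relations have degrees $\ge d^1_2$. The lowest degree rises at each step of a minimal resolution. So for $i>2$ the module $\Tor_i(K,k)$ lies in degrees $\ge d^1_2+i-1\ge d_i$. Now use the exact sequence $\Tor_i(K,k)\to\Tor_i(N,k)\to\Tor_i(M,k)$.
\end{proof}

\section{The Rigidity Theorem}\label{sec:rigid}

\begin{proof}[Proof of Theorem~\ref{thm:rigid}]
Suppose that $\delta=\beta_{p,e}(N)-\beta_{p,e}(c\pi_d)$ is nonzero for some $p\ge1$ and some $e$. Take $e$ minimal, and then $p$ maximal. The hypotheses give $p\ge2$ and $e\ge d_p$, and they give $p\ge3$ if $\delta<0$.

Let $G_+$ be the complex $G_n\to\dots\to G_1$. Let $C\subset G_+$ be spanned by all generators of degree $<e$, together with the generators of degree $e$ of the $G_i$ with $i\ge p$. This is a subcomplex because $G$ is minimal. Put $m=p$ if $\delta>0$ and $m=p-1$ if $\delta<0$, so that $m\ge2$. Define $z=(z_0,z_3,\dots,z_n)$ by
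\[
z_0=d_0,\qquad z_l=e-1\ \text{ for } 3\le l\le m,\qquad z_l=\max(d_l,e+1)\ \text{ for } l>m.
\]
Exactly $m-1$ of these numbers are less than $e$, and the others are greater than $e$.

\smallskip
\emph{We have $\chi_z(C)<0$.} By the choice of $e$ and $p$, the diagram $\beta(C)$ is obtained from $c\pi_d$ by adding $\delta$ in position $(p,e)$ and deleting the entries $(i,d_i)$ with $i=0$ or $d_i>e$. Each deleted $d_i$ is a root of $f_z$, since $d_i>e$ forces $i>p\ge m$. Lemma~\ref{lem:kunneth} and \eqref{eq:HK} therefore give
\[
\chi_z(C)=(-1)^p\,\delta\,f_z(e).
\]
The sign of $f_z(e)$ is $(-1)^{m-1}$, so this number is negative by the choice of $m$.

\smallskip
\emph{We have $\HH^t_z(C)=0$ for $t>0$.} A generator of $C_i$ of degree $<e$ can contribute only in degree $\le1-i\le0$. One of degree $e$ has $i\ge p\ge m$ and contributes in degree $m-1-i<0$.

\smallskip
\emph{We have $\HH^t_z(C)=0$ for $t<0$.} Consider the exact sequence
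\[
\HH^{t-1}_z(G_+/C)\to\HH^t_z(C)\to\HH^t_z(G_+).
\]
A generator of $G_i/C_i$ has $i\ge2$. Either its degree is $\ge\max(d_i,e+1)$, or its degree is $e$ and $i\le p-1\le m$. In both cases its degree is at least each of the $i-1$ numbers $z_0,z_3,\dots,z_i$, so it can contribute only in degree $\ge-1$. Hence the left term vanishes.

The complex $G_+$ resolves a submodule $I\subset G_0$. As $\mu$ is flat, the right term is $H^{t+1}(\mu^*\widetilde I\otimes L_z)$. This is zero for $t<-1$. For $t=-1$ it is contained in $H^0(\mu^*\widetilde G_0\otimes L_z)$, which is zero because $G_0$ is generated in degrees $\ge z_0$.

\smallskip
Together these statements say that $\dim\HH^0_z(C)=\chi_z(C)<0$, a contradiction.
\end{proof}

\begin{example}
Let $M$ be as in Example~\ref{ex:intro}. If the first error were $\beta_{2,3}(N)=1$, we would take $z=(0,5)$, and the vanishing of $\HH^{-1}_z(C)$ would give an injection $k^{66}\to k^{60}$. If it were $\beta_{3,5}(N)=0$, we would take $z=(0,6)$ and obtain an injection $k^{80}\to k^{75}$.
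\end{example}

\section{Proof of Theorem~\ref{thm:main} and Corollary~\ref{cor:main}}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Keep the notation of \S\ref{sec:N} and put $I=\phi(A)\subset F_0$. By Lemma~\ref{lem:N} and Theorem~\ref{thm:rigid}, the minimal resolution of $I$ has the form $P_n\to\dots\to P_1$ with $P_i=S(-d_i)^{b_i}$. Let $h$ be the Hilbert polynomial of $S$. By \eqref{eq:HK}, the Hilbert polynomial of $I$ is $b_0h(x-d_0)$. In particular $I$ has rank $b_0$.

Choose $b_0$ linearly independent rows of the matrix $A\to F_0$. They define a projection $\rho\colon F_0\to P_0=\bigoplus_{l=1}^{b_0}S(-a_l)$ that is injective on $I$. Set $M'=P_0/\rho(I)$. Its Hilbert polynomial is
\[
\sum_l\bigl(h(x-a_l)-h(x-d_0)\bigr).
\]
Here $a_l\ge d_0$, and $h$ is eventually strictly increasing because $n\ge2$. A Hilbert polynomial is eventually nonnegative, so every $a_l$ equals $d_0$ and $M'$ has finite length. Its minimal resolution is $P\colon P_n\to\dots\to P_1\to P_0$, and thus $\beta(M')=c_0\pi_d$.

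Since $S$ has depth $\ge2$, we have $\Ext^1(M',F_0)=0$. Hence $\rho^{-1}\colon\rho(I)\to I\subset F_0$ extends to a map $\sigma_0\colon P_0\to F_0$. The endomorphism $\rho\sigma_0-1$ of the free module $P_0$ factors through the torsion module $M'$, so $\rho\sigma_0=1$.

The map $\sigma_0$ induces $M'\to M$ and lifts to a map of resolutions $\sigma\colon P\to F$. We claim that each $\sigma_i$ is a split injection. This is known for $i=0$. If $\sigma_{i-1}$ is injective, then $\sigma_i$ is injective in degree $d_i$, because $P_i\to P_{i-1}$ is. As $F_i$ vanishes in lower degrees, $\sigma_i$ sends a basis of $P_i$ to part of a basis of $F_i$. This proves the claim, so all the maps $\Tor_i(M',k)\to\Tor_i(M,k)$ are injective. For $i=n$ this says that $M'\to M$ is injective on the socle, and hence injective. Part (1) follows.

The socle of $M'$ lies in degree $d_n-n$, so $M'$ vanishes in higher degrees. If $d_n-n<d^1_1$, the composite $F_0\xrightarrow{\rho}P_0\to M'$ therefore kills $\phi(A')$ as well as $\phi(A)$. It induces a map $M\to M'$, which is a retraction because $\rho\sigma_0=1$. This proves (2).
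\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
We may assume $s>0$. The sequences
\[
0\to\Tor_i(M',k)\to\Tor_i(M,k)\to\Tor_i(M/M',k)\to0
\]
are exact, so $\beta(M/M')=c_1\pi_{d^1}+\dots+c_s\pi_{d^s}$. Filter $M/M'$ by induction on $s$ and take preimages in $M$. A diagram chase with the same sequences shows that the preimages are cleanly embedded.
\end{proof}

\begin{remark}
To obtain injectivity on $\Tor$, the proof in \cite[\S5]{EES} invokes the bound $d^0_i\le d^1_2+i-2$, which is stronger by one than \eqref{eq:ll}. The induction above needs no such bound. It covers the case of equality in \eqref{eq:ll}, which occurs in Example~\ref{ex:intro}.
\end{remark}

\section{Beyond Theorem~\ref{thm:main}}\label{sec:beyond}

The last condition in \eqref{eq:ll} was used only to control the resolution of $N$. With more work one can avoid $N$ and find the pure resolution inside $F$.

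\begin{theorem}\label{thm:beyond}
Theorem~\ref{thm:main}(1) remains true if $d^0\ll d^1$ is replaced by the condition that $d^0_{i+1}\le d^1_i$ for some $i$ with $0\le i<n$.
\end{theorem}

For instance, the case $i=2$ applies to $d^0=(0,1,2,3,5,6)$ and $d^1=(0,1,3,4,5,6)$. This answers \cite[Question 6.3]{EES} affirmatively for the diagram called $D'$ there. The other diagram in that question is not covered.

Write $W_z(j)$ for the cohomology of $\mu^*\OO(-j)\otimes L_z$. It is the tensor product of the spaces $H^*(\OO_{\PP^1}(z_l-1-j))$. We need two elementary facts, the first of which is the familiar stability of certain Kronecker modules.

\begin{lemma}\label{lem:P1}\leavevmode
\begin{enumerate}
\item Suppose that $W=H^q(\OO_{\PP^1}(a))$ and $W'=H^q(\OO_{\PP^1}(a+1))$ are nonzero, and let $V$ be a finite-dimensional vector space. Let $U\subset V\otimes W$ and $U'\subset V\otimes W'$ be subspaces such that every linear form multiplies $U$ into $U'$. Then $\dim U/\dim W\le\dim U'/\dim W'$. If equality holds, then $U=V'\otimes W$ and $U'=V'\otimes W'$ for some $V'\subset V$.
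\item If $j'<j$ and no $z_l$ lies in $[j',j]$, then each nonzero $g\in S_{j-j'}$ induces a nonzero map $W_z(j)\to W_z(j')$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Passing to annihilators under Serre duality reduces us to $q=0$. The subsheaf $\mathcal U\subset V\otimes\OO(a)$ generated by $U$ is a sum of, say, $r$ line bundles of degree $\le a$. So $\dim U\le r(a+1)$, with equality only if $U$ has the form $V'\otimes W$. Let $u,v$ be coordinates on $\PP^1$. Evaluation at $u=0$ maps $uU+vU$ onto the fiber of $\mathcal U(1)$ and kills $uU$. Hence $\dim U'\ge\dim U+r\ge\frac{a+2}{a+1}\dim U$, and both assertions follow.

(2) On each factor $\PP^1$, the multiplication map
\[
H^0(\OO(j-j'))\to\Hom\bigl(H^*(\OO(z_l-1-j)),H^*(\OO(z_l-1-j'))\bigr)
\]
is injective. This is clear when both spaces are $H^0$, and follows by duality when both are $H^1$. The tensor product of these maps is then injective, and $\mu^*g\ne0$.
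\end{proof}

As before, put $d=d^0$ and $b_l=\beta_{l,d_l}(c_0\pi_d)$. Call a summand of $F_l$ \emph{good} if it is isomorphic to $S(-d_l)^{b_l}$.

\begin{prop}\label{prop:extend}
Let $P_i$ and $P_{i+1}$ be good summands with $\phi(P_{i+1})\subset P_i$, and let $X$ be the complex $P_{i+1}\to P_i$. Put $J=\{0,\dots,n\}\setminus\{i,i+1\}$ and $y=(d_l)_{l\in J}$.
\begin{enumerate}
\item $\HH^*_y(X)=0$.
\item If $i+2\le n$, there is a good $P_{i+2}$ with $\phi(P_{i+2})\subset P_{i+1}$.
\item If $i\ge1$, there is a good $P_{i-1}$ with $\phi(P_i)\subset P_{i-1}$.
\end{enumerate}
\end{prop}

\begin{proof}
Put $Q=F_{\ge i}/X$ and $V_l=(F_l)_{d_l}$. Let $z=(z_l)_{l\in J}$ with $z_l\in\{d_l,d_l+1\}$. A generator of $F_l$ has degree $\ge z_a$ for all $a\in J$ with $a\le l$, unless $l\in J$, $z_l=d_l+1$ and the generator lies in $V_l$. So $F_{<i}$ contributes in degrees $\ge1$ and $Q$ in degrees $\ge-1$, apart from the spaces $V_l\otimes W_z(d_l)$ with $l\in J$. These lie in degree $0$ for $l<i$ and in degree $-2$ for $l>i+1$.

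Since $\widetilde F$ is exact, $\HH^t_z(F_{\ge i})\cong\HH^{t+1}_z(F_{<i})$. We obtain an exact sequence
\[
0\to\HH^{-2}_z(Q)\to\HH^{-1}_z(X)\to\HH^0_z(F_{<i}).
\]
Filter $Q$ and $F_{<i}$ by homological degree. Nothing contributes below degree $-2$ in the first complex, or below degree $0$ in the second. Hence $\HH^{-1}_z(X)$ inherits a filtration whose quotients are subspaces
\[
U_l(z)\subset V_l\otimes W_z(d_l),\qquad l\in J.
\]
By naturality, these are compatible with multiplication by linear forms on the factors of $Y$.

The only cohomology groups of $X$ are $\HH^{-1}_z(X)$ and $\HH^0_z(X)$, the kernel and cokernel of $W_z(d_{i+1})^{b_{i+1}}\to W_z(d_i)^{b_i}$. For $z=y$ the kernel vanishes, since $W_y(d_l)=0$ for $l\in J$. Also $\chi_y(X)=0$ by \eqref{eq:HK}, and (1) follows. The space $W_z(d_i)$ is spanned by multiples of elements of $W_y(d_i)$, so the cokernel vanishes for all our $z$. Thus $\dim\HH^{-1}_z(X)=-\chi_z(X)$, and \eqref{eq:HK} gives
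\begin{equation}\label{eq:count}
\sum_{l\in J}\dim U_l(z)=\sum_{l\in J}b_l\dim W_z(d_l).
\end{equation}

Let $\epsilon_l$ denote the unit vectors. Fix $l\in J$ and put $W=W_{y+\epsilon_l}(d_l)$ and $U=U_l(y+\epsilon_l)$. For $z=y+\epsilon_l$, equation \eqref{eq:count} says that $\dim U=b_l\dim W$. For $z=y+\epsilon_l+\epsilon_a$ with $a\ne l$, only the terms indexed by $l$ and $a$ survive. By Lemma~\ref{lem:P1}(1), each term on the left is at least the corresponding term on the right, so they are equal. By the equality case of that lemma, $U$ is stable under all endomorphisms of the $a$-th tensor factor of $W$. (If $W_z(d_l)=0$, this factor is one-dimensional and there is nothing to prove.) The $l$-th factor is one-dimensional as well. Therefore
\[
U_l(y+\epsilon_l)=V'_l\otimes W_{y+\epsilon_l}(d_l)\qquad\text{for some $V'_l\subset V_l$ of dimension $b_l$.}
\]
Let $P_l$ be the good summand generated by $V'_l$.

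For (2), take $z=y+\epsilon_{i+2}$. By construction, $U_{i+2}(z)$ is killed by the map on cohomology induced by $F_{i+2}\to F_{i+1}/P_{i+1}$. No $z_l$ lies in $[d_{i+1},d_{i+2}]$. So Lemma~\ref{lem:P1}(2) shows that every entry of the matrix $P_{i+2}\to F_{i+1}/P_{i+1}$ is zero.

For (3), put $\epsilon=\epsilon_{i-1}$. Let $\psi\colon F_{i-1}\to S(-j)$ be a coordinate of the free module $F_{i-1}/P_{i-1}$, and suppose that $\psi\phi(P_i)\ne0$. Then $d_{i-1}\le j<d_i$, and $\psi\phi$ is a map of complexes $X\to T$, where $T$ is $S(-j)$ in homological degree $i$. If $j>d_{i-1}$, this map is nonzero on $\HH^0_y$ by Lemma~\ref{lem:P1}(2), contrary to (1). So $j=d_{i-1}$ and $\HH^*_y(T)=0$. By the same lemma the map is nonzero on $\HH^0_{y-\epsilon}$. The exact sequence
\[
0\to L_{y-\epsilon}\to L_y^{\oplus2}\to L_{y+\epsilon}\to0
\]
then shows that it is nonzero on $\HH^{-1}_{y+\epsilon}$. But its image there is $(\psi\otimes1)\,U_{i-1}(y+\epsilon)$, which is zero because $\psi(V'_{i-1})=0$. This contradiction proves (3).
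\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:beyond}]
As in \S\ref{sec:N}, the generators of lowest degree in $F_i$ and $F_{i+1}$ span good summands with $\phi(P_{i+1})\subset P_i$. Repeated use of Proposition~\ref{prop:extend} extends them to a subcomplex $P\subset F$ all of whose terms $P_0,\dots,P_n$ are good.

We show that $\widetilde P$ is exact, and for this we may assume that $k$ is algebraically closed. Let $0\le u<v\le n$. Let $Z\subset Y$ be obtained by fixing $v-u-1$ coordinates, and let $L$ be the line bundle on $Z$ of multidegree $(d_l-1)_{l\notin[u,v]}$. The order of the factors is immaterial, since $\mu$ is symmetric. We claim that $\mu^*\widetilde P|_Z\otimes L$ has no hypercohomology.

For $v=u+1$ this is Proposition~\ref{prop:extend}(1), as the other terms of $P$ do not contribute. For $v>u+1$, let one of the fixed coordinates vary, and let $E$ be the derived direct image of $\mu^*\widetilde P|_{\PP^1\times Z}\otimes L$ on $\PP^1$. By induction on $v-u$, neither $E(d_u-1)$ nor $E(d_v-1)$ has hypercohomology. On a curve, this passes to each cohomology sheaf of $E$. The Hilbert polynomial of such a sheaf then has two roots and degree $\le1$, so the sheaf is zero. Thus $E=0$, and base change gives the claim.

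For $[u,v]=[0,n]$ the claim says that $\mu^*\widetilde P$ is exact at every point. Since $\mu$ is surjective, $P$ has homology of finite length. By the acyclicity lemma \cite{PS}, a free complex of length $\le n$ with this property is a resolution. So $P$ resolves a module $M'$ of finite length with $\beta(M')=c_0\pi_{d^0}$. Each $P_l$ is a summand of $F_l$, so $M'\to M$ is injective on $\Tor$, and it is an embedding as in \S\ref{sec:proof}.
\end{proof}

\end{document}
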